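\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\vup}{\overline{v}}
\newcommand{\vlo}{\underline{v}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of convergence]{A short proof of convergence of dynamic
programming principles for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of del Teso, Manfredi and Parviainen that
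solutions of dynamic programming principles for the $p$-Laplacian,
$1<p\le\infty$, converge uniformly to the solution of the Dirichlet problem in
a Lipschitz domain. The boundary is handled by one Gaussian test function, used
at one scale. No preliminary result for smooth domains and no iteration are
needed, and the comparison principle for the scheme can be dropped from the
hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $g$ be continuous
on $\partial\Omega$. This note concerns approximations of the Dirichlet problem
\begin{equation}\label{eq:DP}
\begin{cases}
-\Delta_p u=0 & \text{in } \Omega,\\
u=g & \text{on } \partial\Omega,
\end{cases}
\end{equation}
for the $p$-Laplacian $\Delta_pu=\diver(|\nabla u|^{p-2}\nabla u)$ and its limit
$p=\infty$. In a dynamic programming principle the differential equation is
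replaced by a fixed point equation $u_\eps=A_\eps[u_\eps]$, and the data are
prescribed on a collar around $\Omega$. The model case, for $2\le p<\infty$, is
\begin{equation}\label{eq:model}
A_\eps[f](x)=\frac{p-2}{2(p+d)}\Big(\sup_{B_\eps(x)}f+\inf_{B_\eps(x)}f\Big)
+\frac{d+2}{p+d}\,\frac1{|B_\eps|}\int_{B_\eps(x)}f\,dy .
\end{equation}
For this operator, Manfredi, Parviainen and Rossi \cite{MPR12} obtained uniform
convergence of $u_\eps$ to the solution of \eqref{eq:DP} by means of tug-of-war
games, in the spirit of Peres and Sheffield \cite{PS08}.

Del Teso, Manfredi and Parviainen \cite{dTMP} proved convergence analytically,
for every family of monotone averages consistent with the $p$-Laplacian. Their
proof has two stages. In $C^2$-domains they use a test function built from the
distance to the boundary, after Barles and Burdeau \cite{BB95}, to verify the
strong uniqueness property required by the method of Barles and Souganidis
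\cite{BS91}. In Lipschitz domains they then solve auxiliary dynamic programming
principles on a sequence of shrinking annuli, apply the first stage to each of
them, and iterate a discrete comparison principle.

Several related works also control $u_\eps$ at the boundary before letting
$\eps\to0$. Lewicka \cite{Le} does so for a particular game, under an exterior
corkscrew condition, by concatenating strategies. Arroyo and Llorente \cite{AL}
construct barriers on cones for a variable radius version of \eqref{eq:model};
for such barriers in the theory of elliptic equations see Miller \cite{Mi67}.
Brustad, Lindqvist and Manfredi \cite{BLM} use uniform boundary estimates as a
substitute for strong uniqueness. The framework of \cite{dTMP} is applied to the
natural $p$-means in \cite{MS21}, and \cite{dTRR} extends the
Barles--Souganidis method to a viscosity notion of solution of the scheme
itself.

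We make no boundary estimate for $u_\eps$. We pass to the limit first, and prove
the strong uniqueness property directly in Lipschitz domains. The idea is as
follows. Suppose that the upper limit $\vup$ of the functions $u_\eps$ exceeds
$g$ at a boundary point $y$. Since $\vup$ is upper semicontinuous, $y$ is almost
a maximum point of $\vup$ in a small ball, with an error that vanishes with the
radius. Add to $\vup$ a Gaussian bump of fixed height, scaled to this ball and
centred in a hole of the domain. The sum has a local maximum on the convex tail
of the bump, at a point where $\vup$ is still too large for the boundary
condition to be active. The equation must then hold there, and this contradicts
the convexity of the tail in the radial direction. Thus semicontinuity does the
work of the iteration. The price is that we get no explicit modulus of
continuity at the boundary, which the convergence theorem does not ask for.

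The ingredients are classical. The Gaussian is Hopf's barrier
\cite[Lemma 3.4]{GT}. The exterior balls are those of \cite{MPR12,dTMP}.
Excluding a loss of boundary data by a choice of test function is the strategy
of \cite{BB95,dTMP}; see \cite{Ch04} for strong comparison results for Bellman
equations in nonsmooth domains. Section \ref{sec:conv} is the standard argument
of \cite{BP87,BS91}, written out in full. Our contribution is the one-scale
proof of Theorem \ref{thm:boundary}, which replaces both stages of the boundary
analysis in \cite{dTMP}. The only result we quote in the proof is the classical
comparison principle for \eqref{eq:DP}, which \cite{dTMP} quotes as well.

\medskip
\textbf{Organization of the paper.}
Section \ref{sec:frame} fixes the setting and states the theorem, and Sections
\ref{sec:SUP} and \ref{sec:conv} contain its proof. Section \ref{sec:cont}
treats schemes with an interpolated boundary layer. Section \ref{sec:ex}
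discusses examples.

\medskip
\textbf{Notation.}
We write $B_r(x)$ for the open ball, and $\mathrm{B}(S)$ and $\mathrm{USC}(S)$
for the bounded and the upper semicontinuous real functions on $S$. We set
$1/p=0$ when $p=\infty$. Results of \cite{dTMP} are numbered as in the arXiv
version.

\section{Framework and main result}\label{sec:frame}

\subsection{The Dirichlet problem}
At points where $\nabla\phi\ne0$, put
\begin{equation}\label{eq:pN}
\Delta_\infty^N\phi=\frac{\langle D^2\phi\,\nabla\phi,\nabla\phi\rangle}{|\nabla\phi|^2},
\qquad
\Delta_p^N\phi=\frac1p\,\Delta\phi+\Big(1-\frac2p\Big)\Delta_\infty^N\phi .
\end{equation}
At such points $\Delta_p^N\phi$ is a positive multiple of $\Delta_p\phi$.

\begin{definition}\label{def:visc}
Let $u\in\mathrm{USC}(\Ob)$ and $x_0\in\Ob$. A \emph{test function} for $u$ at
$x_0$ is a function $\phi$, of class $C^2$ near $x_0$, such that
$\nabla\phi(x_0)\neq0$ and $u-\phi$ has a local maximum relative to $\Ob$ at
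$x_0$. We call $u$ a \emph{viscosity subsolution} of \eqref{eq:DP} if $u\le g$
on $\partial\Omega$ and $\Delta_p^N\phi(x_0)\ge0$ for all test functions at all
points $x_0\in\Omega$. We call $u$ a \emph{supersolution} if $-u$ is a
subsolution for the data $-g$, and a \emph{solution} if it is both.
\end{definition}

The following result is \cite[Theorem 2.7]{JLM01} for $p<\infty$. For $p=\infty$
it is Jensen's theorem \cite{J93}; see also \cite{BB01}. It holds in every
bounded domain, because the boundary inequalities are assumed pointwise.

\begin{theorem}[Comparison principle]\label{thm:comp}
Let $p\in(1,\infty]$. If $u$ is a viscosity subsolution and $w$ a viscosity
supersolution of \eqref{eq:DP}, then $u\le w$ in $\Ob$.
\end{theorem}

\subsection{Averages and dynamic programming principles}
Let $\Omega_E$ be the compact set $\{x:\dist(x,\Omega)\le1\}$, let
$O=\Omega_E\setminus\Omega$, and let $G\in C(\Omega_E)$ be an extension of $g$.
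As in \cite{dTMP}, an \emph{average} is a monotone map
$A\colon \mathrm{B}(\Omega_E)\to\mathrm{B}(\Omega)$ with
$\inf f\le A[f]\le\sup f$ and $A[af+b]=aA[f]+b$ for $a>0$, $b\in\R$. We use only
the following consequence: for $M\in\R$,
\begin{equation}\label{eq:mono}
f\le h+M\ \text{ in }\Omega_E\quad\Longrightarrow\quad
A[f]\le A[h]+M\ \text{ in }\Omega .
\end{equation}

\begin{definition}\label{def:MVP}
A family of averages $\{A_\eps\}_{\eps>0}$ is a \emph{mean value property} for
the $p$-Laplacian if there is $c>0$ such that, whenever $\phi$ is smooth,
$x_0\in\Ob$ and $\nabla\phi(x_0)\ne0$,
\begin{equation}\label{eq:MVP}
A_\eps[\phi](x)=\phi(x)+c\,\eps^2\Delta_p^N\phi(x)+o(\eps^2)
\qquad\text{as }\eps\to0,
\end{equation}
uniformly for $x\in\Omega$ near $x_0$.
\end{definition}

This is \cite[Definition 2.6]{dTMP}, with the condition $\nabla\phi\ne0$
understood locally, as it is in \cite[Lemma 4.3]{dTMP}; see also Remark
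\ref{rem:reading}. The associated dynamic programming principle is
\begin{equation}\label{eq:DPP}
\begin{cases}
u_\eps=A_\eps[u_\eps] & \text{in } \Omega,\\
u_\eps=G & \text{on } O.
\end{cases}
\end{equation}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $g\in C(\partial\Omega)$
and $p\in(1,\infty]$. Suppose that $\{A_\eps\}$ is a mean value property for the
$p$-Laplacian, and that the functions $u_\eps$ solve \eqref{eq:DPP} and are
bounded uniformly in $\eps$. Then \eqref{eq:DP} has exactly one viscosity
solution $v$, and $u_\eps\to v$ uniformly in $\Ob$ as $\eps\to0$.
\end{theorem}

This contains both main theorems of \cite{dTMP}. Theorem 2.10 there is the case
of a $C^2$-domain. Theorem 2.11 is the Lipschitz case under two stronger
hypotheses: that $\inf_OG\le u_\eps\le\sup_OG$, and that \eqref{eq:DPP}
satisfies a comparison principle.

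The Lipschitz condition is used only through the following property.
\begin{equation}\label{eq:hole}
\parbox{0.83\textwidth}{For each $y\in\partial\Omega$ there is $\mu\in(0,1)$
such that, for arbitrarily small $r>0$, the set $B_r(y)\setminus\Omega$ contains
a ball $B_{\mu r}(z)$.}
\end{equation}
Indeed, if near $y$ the domain lies above the graph of an $L$-Lipschitz
function, take $z=y-\frac r2e_d$ and $\mu=\frac12(1+L^2)^{-1/2}$. All results
below hold in any bounded domain satisfying \eqref{eq:hole}.

\section{Strong uniqueness property in Lipschitz domains}\label{sec:SUP}

Limits of schemes satisfy the boundary condition, a priori, only in the relaxed
sense of \cite{BP87,I89}: where the boundary inequality fails, the differential
inequality holds instead.

\begin{definition}\label{def:gen}
A function $u\in\mathrm{USC}(\Ob)$ is a \emph{generalized subsolution} of
\eqref{eq:DP} if $\Delta_p^N\phi(x_0)\ge0$ for every test function $\phi$ for
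$u$ at every point $x_0$ such that
\begin{equation}\label{eq:active}
x_0\in\Omega,\qquad\text{or}\qquad x_0\in\partial\Omega\ \text{ and }\ u(x_0)>g(x_0).
\end{equation}
We call $u$ a \emph{generalized supersolution} if $-u$ is a generalized
subsolution for the data $-g$.
\end{definition}

\begin{theorem}\label{thm:boundary}
Let $p\in(1,\infty]$ and let $\Omega$ satisfy \eqref{eq:hole}. Every generalized
subsolution $u$ satisfies $u\le g$ on $\partial\Omega$, and is therefore a
viscosity subsolution. Likewise, every generalized supersolution is a viscosity
supersolution.
\end{theorem}

\begin{proof}
It suffices to treat subsolutions. Suppose that
$\lambda:=\frac12\big(u(y)-g(y)\big)>0$ at some $y\in\partial\Omega$. Take $\mu$
from \eqref{eq:hole} and fix $k>0$ with
\begin{equation}\label{eq:k}
2\Big(1-\frac1p\Big)k\mu^2>d .
\end{equation}
Since $u$ is upper semicontinuous and $g$ is continuous, we can choose $r$ and
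$z$ in \eqref{eq:hole} with $r$ so small that
\begin{align}
u&<u(y)+\lambda\big(e^{-k}-e^{-4k}\big) &&\text{on }\Ob\cap B_{3r}(y),\label{eq:ur}\\
g&<u(y)-\lambda &&\text{on }\partial\Omega\cap B_{3r}(y).\label{eq:gr}
\end{align}
Define
\[
\phi(x)=-\lambda\, e^{-k|x-z|^2/r^2},
\]
let $x_0$ maximize $u-\phi$ over the compact set $K=\Ob\cap\overline{B_{2r}(z)}$,
and put $t=|x_0-z|/r$. Because $|y-z|<r$, we have $y\in K\subset B_{3r}(y)$ and
\begin{equation}\label{eq:max}
u(x_0)+\lambda e^{-kt^2}\ \ge\ u(y)-\phi(y)\ \ge\ u(y)+\lambda e^{-k}.
\end{equation}

From \eqref{eq:max} and \eqref{eq:ur} we get $e^{-kt^2}>e^{-4k}$, so $t<2$ and
the maximum is a local maximum relative to $\Ob$. Also $t\ge\mu$, since the open
ball $B_{\mu r}(z)$ does not meet $\Ob$. Finally, \eqref{eq:max} gives
$u(x_0)>u(y)-\lambda$, so $x_0$ satisfies \eqref{eq:active} by \eqref{eq:gr}.

With $\kappa=2k\lambda r^{-2}e^{-kt^2}>0$ we compute
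\[
\nabla\phi(x_0)=\kappa\,(x_0-z)\ne0,\qquad
D^2\phi(x_0)=\kappa\Big(I-\frac{2k}{r^2}(x_0-z)\otimes(x_0-z)\Big).
\]
Thus $\phi$ is a test function at $x_0$, with $\Delta\phi(x_0)=\kappa(d-2kt^2)$
and $\Delta_\infty^N\phi(x_0)=\kappa(1-2kt^2)$. By \eqref{eq:pN} and
\eqref{eq:k},
\[
\frac{\Delta_p^N\phi(x_0)}{\kappa}
=1+\frac{d-2}{p}-2\Big(1-\frac1p\Big)kt^2
\le d-2\Big(1-\frac1p\Big)k\mu^2<0 .
\]
This contradicts Definition \ref{def:gen}.
\end{proof}

Combining this with Theorem \ref{thm:comp}, we obtain the property that
\cite[Proposition 3.2]{dTMP} establishes for $C^2$-domains.

\begin{corollary}[Strong uniqueness]\label{cor:SUP}
Let $p\in(1,\infty]$ and let $\Omega$ be a bounded domain satisfying
\eqref{eq:hole}. If $u$ is a generalized subsolution and $w$ a generalized
supersolution of \eqref{eq:DP}, then $u\le w$ in $\Ob$.
\end{corollary}

\section{Proof of convergence}\label{sec:conv}

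Under the hypotheses of Theorem \ref{thm:main}, define on $\Omega_E$ the
half-relaxed limits
\[
\vup(x)=\limsup_{\eps\to0,\ y\to x}u_\eps(y),\qquad
\vlo(x)=\liminf_{\eps\to0,\ y\to x}u_\eps(y).
\]
They are bounded, $\vup$ is upper semicontinuous, $\vlo$ is lower
semicontinuous, and $\vlo\le\vup$. Both equal $G$ on $\Omega_E\setminus\Ob$.

\subsection{The half-relaxed limits}

\begin{lemma}\label{lem:BS}
On $\Ob$, the function $\vup$ is a generalized subsolution and $\vlo$ is a
generalized supersolution of \eqref{eq:DP}.
\end{lemma}

\begin{proof}
We prove the first assertion. The second follows by applying it to $-u_\eps$,
$-G$ and the mean value property $f\mapsto-A_\eps[-f]$. Let $\phi$ be a test
function for $\vup$ at a point $x_0$ satisfying \eqref{eq:active}.

\emph{1. A global test function.}
The maximum of $\vup-\phi$ at $x_0$ is also a local maximum relative to
$\Omega_E$. This is clear if $x_0\in\Omega$. Otherwise it holds because
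$\vup=G$ outside $\Ob$ and $G(x_0)<\vup(x_0)$. Let $P$ be the second order
Taylor polynomial of $\phi$ at $x_0$, fix $\eta>0$, and set
\[
\psi(x)=P(x)+\eta|x-x_0|^2+\Lambda|x-x_0|^4,\qquad \Lambda>0 .
\]
Then $\psi>\phi$ in a punctured neighbourhood of $x_0$ that does not depend on
$\Lambda$. As $\vup-P$ is bounded, for large $\Lambda$ the point $x_0$ is the
only maximum point of $\vup-\psi$ in $\Omega_E$. It is enough to prove
$\Delta_p^N\psi(x_0)\ge0$, since we may then let $\eta\to0$.

\emph{2. Almost maximum points.}
Take $\eps_n\to0$ and $y_n\to x_0$ such that $u_n:=u_{\eps_n}$ satisfies
$u_n(y_n)\to\vup(x_0)$. Let $M_n=\sup_{\Omega_E}(u_n-\psi)$ and choose
$x_n\in\Omega_E$ with $(u_n-\psi)(x_n)\ge M_n-\eps_n^3$. Along a subsequence
$x_n\to x_*$. Since $M_n\ge(u_n-\psi)(y_n)$,
\[
(\vup-\psi)(x_0)\le\liminf_{n\to\infty}\,(u_n-\psi)(x_n)
\le\limsup_{n\to\infty}\,(u_n-\psi)(x_n)\le(\vup-\psi)(x_*).
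\]
Hence $x_*=x_0$ and $u_n(x_n)\to\vup(x_0)$. If $x_0\in\partial\Omega$, then
\eqref{eq:active} gives $u_n(x_n)>G(x_n)$ for large $n$, so $x_n\notin O$. In
both cases of \eqref{eq:active}, therefore, \eqref{eq:DPP} shows that for large
$n$
\begin{equation}\label{eq:use}
x_n\in\Omega\qquad\text{and}\qquad u_n(x_n)\le A_{\eps_n}[u_n](x_n).
\end{equation}

\emph{3. Monotonicity and consistency.}
By \eqref{eq:use} and \eqref{eq:mono},
\[
\psi(x_n)+M_n-\eps_n^3\le u_n(x_n)\le A_{\eps_n}[\psi](x_n)+M_n .
\]
Now \eqref{eq:MVP} yields
$-\eps_n^3\le c\,\eps_n^2\Delta_p^N\psi(x_n)+o(\eps_n^2)$. Dividing by
$\eps_n^2$ and letting $n\to\infty$, we obtain $\Delta_p^N\psi(x_0)\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Lemma \ref{lem:BS} and Corollary \ref{cor:SUP} give $\vup\le\vlo$ in $\Ob$. So
$v:=\vup=\vlo$ is continuous on $\Ob$. It is a viscosity solution of
\eqref{eq:DP} by Theorem \ref{thm:boundary}, and the only one by Theorem
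\ref{thm:comp}. The equality of the two limits implies that
$u_{\eps_n}(x_n)-v(x_n)\to0$ whenever $\eps_n\to0$ and $x_n$ converges in $\Ob$.
Since $\Ob$ is compact, $u_\eps\to v$ uniformly. \qed

\section{Schemes with continuous solutions}\label{sec:cont}

To obtain continuous solutions one can interpolate between the average and the
data near the boundary \cite{LPS14,Har16}. With
$\delta^\eps(x)=\min\{1,\dist(x,\partial\Omega)/\eps\}$, the scheme reads
\begin{equation}\label{eq:DPP2}
\begin{cases}
u_\eps=\delta^\eps A_\eps[u_\eps]+(1-\delta^\eps)\,G & \text{in } \Omega,\\
u_\eps=G & \text{on } O.
\end{cases}
\end{equation}
The next statement contains \cite[Theorems 5.2 and 5.3]{dTMP}.

\begin{theorem}
Theorem \ref{thm:main} remains true with \eqref{eq:DPP2} in place of
\eqref{eq:DPP}.
\end{theorem}

\begin{proof}
The equation in $\Omega$ was used only to obtain the inequality in
\eqref{eq:use}. Write it as
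\[
\delta^\eps\big(A_\eps[u_\eps]-u_\eps\big)=(1-\delta^\eps)(u_\eps-G),
\]
where $0<\delta^\eps\le1$ in $\Omega$. For large $n$, either
$\delta^{\eps_n}(x_n)=1$ (if $x_0\in\Omega$) or $u_n(x_n)>G(x_n)$ (if
$x_0\in\partial\Omega$). In both cases the right-hand side is nonnegative at
$x_n$ for $\eps=\eps_n$, and \eqref{eq:use} follows.
\end{proof}

\section{Examples}\label{sec:ex}

The operator \eqref{eq:model} satisfies \eqref{eq:MVP} with
$c=\frac{p}{2(p+d)}$, see \cite{MPR10}, and uniformly bounded solutions of
\eqref{eq:DPP} exist by \cite{LPS14}. This operator is defined only on Borel
functions. That causes no difficulty, because the proof applies $A_\eps$ only to
$u_\eps$ and to polynomials. The simplest lattice example, for $p=2$, is
\[
L_\eps[f](x)=\frac1{2d}\sum_{i=1}^d\big(f(x+\eps e_i)+f(x-\eps e_i)\big),
\qquad 0<\eps<1 .
\]
Further examples, including $1<p<2$ and $p=\infty$, are collected in
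\cite[Section 6]{dTMP}. For none of them does a discrete comparison principle
have to be verified.

\begin{remark}\label{rem:reading}
One might ask for \eqref{eq:MVP} only when $\phi$ has no critical point in all
of $\Omega_E$. This changes nothing if, as in the examples, $A_\eps[f](x)$
depends only on the values of $f$ within a distance $O(\eps)$ of $x$. Indeed,
cutting off the nonaffine part of $\phi$ outside a small ball about $x_0$
removes all critical points.

For general averages, that weaker requirement does not imply convergence, even
under the additional hypotheses of \cite[Theorem 2.11]{dTMP}. Take $\Omega=B_1$,
$G=(|x|-1)_+$ and
\[
A_\eps[f]=\max\Big\{L_\eps[f],\ \inf_{\partial B_2}f\Big\}.
\]
A function $\phi$ without critical points in $\overline{B_2}$ attains its
minimum on $\partial B_2$, so $A_\eps[\phi]=L_\eps[\phi]$. Discrete comparison
holds: if a subsolution $u^1$ and a supersolution $u^2$ satisfy $u^1\le u^2$ on
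$O$, then $w=(u^1-u^2)_+$ satisfies $w\le L_\eps[w]$ in $\Omega$, so $w=0$ by
the maximum principle on each lattice $x+\eps\Z^d$. Yet the solution of
\eqref{eq:DPP} equals $1$ in $\Omega$, while $v=0$. The gradient condition in
Definition \ref{def:MVP} therefore has to be read locally.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} \'A. Arroyo and J. G. Llorente,
\emph{$p$-harmonic functions by way of intrinsic mean value properties},
arXiv:2003.01210.

\bibitem{BB95} G. Barles and J. Burdeau,
\emph{The Dirichlet problem for semilinear second-order degenerate elliptic
equations and applications to stochastic exit time control problems},
Comm. Partial Differential Equations 20 (1995), 129--178.

\bibitem{BB01} G. Barles and J. Busca,
\emph{Existence and comparison results for fully nonlinear degenerate elliptic
equations without zeroth-order term},
Comm. Partial Differential Equations 26 (2001), 2323--2337.

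\bibitem{BP87} G. Barles and B. Perthame,
\emph{Discontinuous solutions of deterministic optimal stopping time problems},
RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 557--579.

\bibitem{BS91} G. Barles and P. E. Souganidis,
\emph{Convergence of approximation schemes for fully nonlinear second order
equations}, Asymptotic Anal. 4 (1991), 271--283.

\bibitem{BLM} K. K. Brustad, P. Lindqvist and J. J. Manfredi,
\emph{A discrete stochastic interpretation of the dominative $p$-Laplacian},
arXiv:1809.00714.

\bibitem{Ch04} S. Chaumont,
\emph{Uniqueness to elliptic and parabolic Hamilton--Jacobi--Bellman equations
with non-smooth boundary}, C. R. Math. Acad. Sci. Paris 339 (2004), 555--560.

\bibitem{dTMP} F. del Teso, J. J. Manfredi and M. Parviainen,
\emph{Convergence of dynamic programming principles for the $p$-Laplacian},
Adv. Calc. Var. 15 (2022), 191--212; arXiv:1808.10154.

\bibitem{dTRR} F. del Teso, J. D. Rossi and J. Ruiz-Cases,
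\emph{A viscosity framework for dynamic programming principles and
applications}, arXiv:2602.09946.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic partial differential equations of second order}, 2nd ed.,
Springer, 1983.

\bibitem{Har16} H. Hartikainen,
\emph{A dynamic programming principle with continuous solutions related to the
$p$-Laplacian, $1<p<\infty$}, Differential Integral Equations 29 (2016),
583--600.

\bibitem{I89} H. Ishii,
\emph{A boundary value problem of the Dirichlet type for Hamilton--Jacobi
equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 16 (1989), 105--135.

\bibitem{J93} R. Jensen,
\emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the
gradient}, Arch. Rational Mech. Anal. 123 (1993), 51--74.

\bibitem{JLM01} P. Juutinen, P. Lindqvist and J. J. Manfredi,
\emph{On the equivalence of viscosity solutions and weak solutions for a
quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

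\bibitem{Le} M. Lewicka,
\emph{Noisy tug of war games for the $p$-Laplacian: $1<p<\infty$},
arXiv:1810.03413.

\bibitem{LPS14} H. Luiro, M. Parviainen and E. Saksman,
\emph{On the existence and uniqueness of $p$-harmonious functions},
Differential Integral Equations 27 (2014), 201--216.

\bibitem{MPR10} J. J. Manfredi, M. Parviainen and J. D. Rossi,
\emph{An asymptotic mean value characterization for $p$-harmonic functions},
Proc. Amer. Math. Soc. 138 (2010), 881--889.

\bibitem{MPR12} J. J. Manfredi, M. Parviainen and J. D. Rossi,
\emph{On the definition and properties of $p$-harmonious functions},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 215--241.

\bibitem{MS21} J. J. Manfredi and B. Stroffolini,
\emph{Convergence of the natural $p$-means for the $p$-Laplacian},
ESAIM Control Optim. Calc. Var. 27 (2021), Paper No. 33.

\bibitem{Mi67} K. Miller,
\emph{Barriers on cones for uniformly elliptic operators},
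Ann. Mat. Pura Appl. (4) 76 (1967), 93--105.

\bibitem{PS08} Y. Peres and S. Sheffield,
\emph{Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian},
Duke Math. J. 145 (2008), 91--120.

\end{thebibliography}

\end{document}
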